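# A short proof of the fractional transport-noise limit for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sobczak proved that solutions of the three-dimensional Navier–Stokes equations, advected by a fast fractional Ornstein–Uhlenbeck field, converge along a subsequence to a rough path solution with fractional transport noise. We give a short proof based on two elementary inequalities. The first gives the uniform bounds on the whole time interval, without smoothing operators or a smallness condition. The second constructs the Lévy area and proves its convergence, without the covariance-variation theory of Gaussian rough paths. The proof also removes a trace assumption and covers the Hermite noises for which Li and Sobczak conjectured the result.

## 1. The theorem

### 1.1 Setting

Fix $T,\nu>0$ and $\sigma>7/2$. Let $\mathcal H^m$ be the Sobolev space of mean-zero, divergence-free fields on $\mathbb T^3$, with inner product $(f,g)_m=\langle(-\Delta)^{m/2}f,(-\Delta)^{m/2}g\rangle_{L^2}$ and norm $\|\cdot\|_m$. Write $\mathcal H=\mathcal H^0$, and $\mathcal H_w$ for this space with its weak topology. Put $V=\mathcal H^\sigma$. The norms of $V$ and of the Hilbert tensor product $V\otimes V$ are both written $|\cdot|$. With $\Pi$ the Leray projection, set
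$$F(v)=\nu\Delta v-\Pi(v\cdot\nabla v),\qquad A(h)v=-\Pi(h\cdot\nabla v),\qquad A(g\otimes h)=A(h)A(g).$$

For a path $f$, write $f_{st}=f_t-f_s$. For a two-parameter function $g$, put
$$[g]_{p,m}=\sup_\pi\Big(\sum_{[s,t]\in\pi}\|g_{st}\|_m^p\Big)^{1/p},$$
where $\pi$ ranges over the partitions of $[0,T]$. We write $[g]_p$ if $g$ is real-valued.

Fix $\alpha\in(1/3,1/2]$ and $p=1/\alpha\in[2,3)$. A *rough path* $\mathbf Z=(Z,\mathbb Z)$ over $V$ satisfies $|Z_{st}|\le C|t-s|^\alpha$, $|\mathbb Z_{st}|\le C|t-s|^{2\alpha}$ and Chen's relation
$$\mathbb Z_{st}=\mathbb Z_{sr}+\mathbb Z_{rt}+Z_{sr}\otimes Z_{rt}.$$
The distance between rough paths is $d_\alpha(\mathbf Z,\mathbf Z')=\|Z-Z'\|_{\alpha\text{-Höl}}+\|\mathbb Z-\mathbb Z'\|_{2\alpha\text{-Höl}}$.

For $u\in L^2_T\mathcal H^1\cap C_T\mathcal H_w$, define
$$\begin{aligned}
\mu_{st}&=\int_s^tF(u_r)\,dr, & \Xi_{st}&=A(Z_{st})u_s+A(\mathbb Z_{st})u_s,\\
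R_{st}&=u_{st}-A(Z_{st})u_s, & E_{st}&=u_{st}-\mu_{st}-\Xi_{st}.
\end{aligned}$$

**Definition** [LS, Definition 1.1]. Such a $u$ is a *(rough path) solution driven by $\mathbf Z$* if
$$N:=[u]_{p,-1}+[R]_{p/2,-2}<\infty$$
and, for all $s\le t$ and $\phi\in\mathcal H^3$,
$$\langle u_{st}-\mu_{st},\phi\rangle=\lim_{|\pi|\to0}\sum_{[a,b]\in\pi}\langle\Xi_{ab},\phi\rangle. \tag{1}$$
Here $\pi$ is a partition of $[s,t]$, and the right side is the rough integral $\int_s^t\langle A(d\mathbf Z)u,\phi\rangle$.

The continuity of $u$, $R$, $E$ in $\mathcal H^{-1}$, $\mathcal H^{-2}$, $\mathcal H^{-3}$ respectively is automatic, by the compactness of $\mathcal H\subset\mathcal H^{-1}$ and (5) below.

Let $B^H$ be a two-sided cylindrical fractional Brownian motion on $V$ with $H\in(\alpha,1)$. Let $M,Q$ be bounded, symmetric, nonnegative, commuting operators on $V$, with $M^{-1}$ bounded and $\operatorname{tr}Q<\infty$. The slow/fast system is
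$$\partial_tu^\epsilon=F(u^\epsilon)+\epsilon^{H-1}A(w^\epsilon)u^\epsilon,\qquad dw^\epsilon=-\epsilon^{-1}Mw^\epsilon dt+\epsilon^{-H}Q^{1/2}dB^H, \tag{2}$$
with $w^\epsilon$ stationary. Its driver $\mathbf X^\epsilon$ is given by
$$X^\epsilon_{st}=\epsilon^{H-1}\int_s^tw^\epsilon_r\,dr,\qquad \mathbb X^\epsilon_{st}=\int_s^tX^\epsilon_{sr}\otimes dX^\epsilon_r.$$
Since $X^\epsilon$ is $C^1$, (1) is here the usual weak formulation, and it implies $[u^\epsilon]_{1,-1}+[R^\epsilon]_{1,-1}<\infty$. So the solutions driven by $\mathbf X^\epsilon$ are the usual weak solutions in $L^2_T\mathcal H^1\cap C_T\mathcal H_w$.

As in the proof in [LS], solutions of (2) are taken to obey the energy estimate
$$\sup_{t\le T}\|u^\epsilon_t\|_0^2+\int_0^T\|u^\epsilon_t\|_1^2\,dt\le C_\nu\|u_0^\epsilon\|_0^2. \tag{3}$$

Finally, let $\mathbf B=(B,\mathbb B)$ be the canonical lift of $B=M^{-1}Q^{1/2}B^H$. In a joint eigenbasis of $M$ and $Q$, its diagonal entries are $\frac12(B^i_{st})^2$. Its off-diagonal entries are the $L^2(\Omega)$ limits of the Riemann sums $\sum_{[a,b]\in\pi}B^i_{sa}B^j_{ab}$. We prove below that it exists.

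**Theorem 1** ([LS, Theorem B]). *Let $u^\epsilon$ be solutions of (2)–(3) with $\sup_\epsilon\|u_0^\epsilon\|_0<\infty$. Almost surely there are $\epsilon_n\to0$ and a solution $u$ driven by $\mathbf B$ such that $u^n=u^{\epsilon_n}$ and its remainder $R^n$ satisfy*
$$u^n\to u\ \text{ in }L^2_T\mathcal H\cap C_T\mathcal H_w,\qquad [u^n-u]_{p',-1}+[R^n-R]_{p'/2,-2}\to0\ \text{ for all }p'>p. \tag{4}$$

With $p'=1/(\alpha-\delta)$, this is the controlled rough path convergence of [LS]. As there, the subsequence is chosen pathwise.

**About (3).** This estimate is [LS, Lemma 5.2], where it is derived for Galerkin limits. It holds for every Leray–Hopf solution, so Theorem 1 covers every family that the proof in [LS] covers.

We display (3) because it is not known to follow from the weak formulation alone. Without it, the case $Q=0$ of the theorem would show that the zero datum has no nonzero weak solution in the energy class, which to my knowledge is open. Indeed, such a solution $v$, continued for all times, would give solutions $nv(n^2t,nx)$ with zero data and unbounded energy.

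The theorem follows from two propositions.

**Proposition 2.** *Let $d_\alpha(\mathbf Z^n,\mathbf Z)\to0$. Let $u^n$ be solutions driven by $\mathbf Z^n$ that are bounded in $L^\infty_T\mathcal H\cap L^2_T\mathcal H^1$. Then a subsequence converges, in the sense of (4), to a solution driven by $\mathbf Z$.*

**Proposition 3.** *The lift $\mathbf B$ exists, and there is $\kappa>0$ such that*
$$\|d_\alpha(\mathbf X^\epsilon,\mathbf B)\|_{L^q(\Omega)}\le C_q\epsilon^\kappa\qquad(q<\infty,\ \epsilon\le1).$$
*If $H\le1/2$, any $\kappa<H-\alpha$ works.*

*Proof of Theorem 1.* By Proposition 3, every sequence $\epsilon_n\to0$ has a subsequence along which $\mathbf X^{\epsilon_n}\to\mathbf B$ almost surely. By (3), Proposition 2 applies at almost every sample point. ∎

The same argument applies to any random drivers that converge in probability, as in [LS, Theorem 5.6].

### 1.2 Previous proofs and what is new

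For Brownian noise, limits of this type were obtained by Debussche–Pappalettera [DP] and, using rough paths, by Debussche–Hofmanová [DH]. Theorem 1 is due to Li–Sobczak [LS]. They also assume $\operatorname{tr}Q^{2H}<\infty$ for $H<1/2$, and $\operatorname{tr}Q^{1/2}<\infty$ for $H>1/2$. Luongo–Triggiano [LT] independently proved convergence in law for a system with nonlinear fast dynamics, and note that their arguments apply to (2). The scalar case of Proposition 3 is in Gehringer–Li [GL].

The proofs in [LS] and [LT] are the only ones I know. Both rest on unbounded rough drivers and on Gaussian rough path theory. The contribution here is to replace each of these by one inequality.

1. **Uniform bounds.** The established method [BG, DGHT, HLN, HN], also used in the recent paper [NV], splits test functions with smoothing operators and absorbs a term on short time intervals. In [LS, §3.3] this takes three local estimates and two globalisation arguments. We keep the underlying idea, which is to use two different expressions for $R$. We implement it by taking two inner products (Lemma 5), which gives $N\le C(1+N^{2/3})$ directly on $[0,T]$.

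2. **Convergence of the noise.** The proof in [LS, §4] uses two-dimensional variation of covariances, the Coutin–Qian criterion [CQ] and the Gaussian comparison theorem [FH, Theorem 10.5]. It also uses covariance estimates for the fractional Ornstein–Uhlenbeck process [CKM, QX]. We use one estimate for the double integral over a planar set (Lemma 6), and never compute the covariance of $w^\epsilon$.

Compactness then needs only Arzelà–Ascoli, and passing to the limit needs no continuity theorem for rough integrals. The other outside inputs are Sobolev embedding, hypercontractivity, Kolmogorov's criterion and, for $H>1/2$, Young's integral. No result of [LS] is used.

## 2. Proof of Proposition 2

Let $K$ bound the Hölder norms of the drivers and the $L^\infty_T\mathcal H\cap L^2_T\mathcal H^1$ norms of the paths under consideration. In this section, $C$ depends only on $K,T,\nu,\sigma,\alpha$.

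### 2.1 Standard estimates

For $h\in V$ and $\mathbf h\in V\otimes V$,
$$\begin{aligned}
\|A(h)v\|_{-m-1}&\le C|h|\,\|v\|_{-m}&&(m=0,1,2),\\
\|A(\mathbf h)v\|_{-m-2}&\le C|\mathbf h|\,\|v\|_{-m}&&(m=0,1).
\end{aligned}\tag{5}$$
To see this, let $(e_i)$ be an orthonormal basis of $V$. Since $V\subset C^2$, Bessel's inequality for point evaluations gives $\sum_i|\nabla^ke_i(x)|^2\le C$ for $k\le2$. By the Leibniz rule,
$$\sum_i\|A(e_i)\phi\|_m^2\le C\|\phi\|_{m+1}^2\qquad(m=0,1,2).$$
Applying this twice gives $\sum_{i,j}\|A(e_i)A(e_j)\phi\|_m^2\le C\|\phi\|_{m+2}^2$ for $m=0,1$. Each $A(e_i)$ is skew-symmetric in $L^2$, so (5) follows by Cauchy–Schwarz and duality.

The identity $v\cdot\nabla v=\operatorname{div}(v\otimes v)$ and the embeddings $\mathcal H^1\subset L^4$ and $\mathcal H^3\subset W^{1,\infty}$ give
$$\|F(v)\|_{-1}\le C(1+\|v\|_1^2),\qquad \|F(v)-F(v')\|_{-3}\le C(1+\|v\|_0+\|v'\|_0)\|v-v'\|_0. \tag{6}$$

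The next lemma is the usual error bound for a rough integral, proved by Young's point-removal argument [Y].

**Lemma 4.** *Every solution satisfies $[E]_{p/3,-3}\le CN$ and $\|E_{st}\|_{-3}\le CN|t-s|^\alpha$.*

*Proof.* Let $\omega_u(s,t)$ and $\omega_R(s,t)$ be $[u]_{p,-1}^p$ and $[R]_{p/2,-2}^{p/2}$ computed on $[s,t]$. They are superadditive, and by Hölder's inequality so is
$$\omega(s,t)=\omega_R(s,t)^{2/3}(t-s)^{1/3}+\omega_u(s,t)^{1/3}(t-s)^{2/3}.$$
For $s\le r\le t$, Chen's relation and (5) give
$$\|\Xi_{sr}+\Xi_{rt}-\Xi_{st}\|_{-3}=\|A(Z_{rt})R_{sr}+A(\mathbb Z_{rt})u_{sr}\|_{-3}\le C\omega(s,t)^{3\alpha}.$$

A partition of $[s,t]$ with $k\ge1$ interior points has one whose neighbours $a,b$ satisfy $\omega(a,b)\le2\omega(s,t)/k$. Deleting such points one at a time yields
$$\Big\|\sum_{[a,b]\in\pi}\Xi_{ab}-\Xi_{st}\Big\|_{-3}\le C\omega(s,t)^{3\alpha}\sum_{k\ge1}k^{-3\alpha}.$$
By (1), $\|E_{st}\|_{-3}\le C\omega(s,t)^{3\alpha}$. Both claims follow, because $\omega$ is superadditive and $\omega(s,t)^{3\alpha}\le CN(t-s)^\alpha$. ∎

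### 2.2 The first inequality

The following bound, of Landau–Kolmogorov type, goes in the opposite direction. It does not use the equation.

**Lemma 5.** *For all $0\le s\le t\le T$,*
$$\|u_{st}\|_{-1}+\|R_{st}\|_{-2}^{1/2}\le C\rho_{st},\qquad \rho_{st}:=|t-s|^\alpha+\|\mu_{st}\|_{-2}^{1/2}+\|E_{st}\|_{-3}^{1/3}.$$

*Proof.* Put $x=\|u_{st}\|_{-1}$, $y=\|R_{st}\|_{-2}^{1/2}$ and $\rho=\rho_{st}$. By definition,
$$u_{st}=A(Z_{st})u_s+R_{st},\qquad R_{st}=\big(A(\mathbb Z_{st})u_s+\mu_{st}\big)+E_{st}.$$
Take the $\mathcal H^{-1}$ inner product of the first identity with $u_{st}$, and the $\mathcal H^{-2}$ inner product of the second with $R_{st}$. Using (5) and $|(f,g)_m|\le\|f\|_{m+1}\|g\|_{m-1}$, we get
$$\begin{aligned}
x^2&\le Cx\rho+\|u_{st}\|_0\|R_{st}\|_{-2}\le Cx\rho+Cy^2,\\
y^4&\le Cy^2\rho^2+\|R_{st}\|_{-1}\|E_{st}\|_{-3}\le Cy^2\rho^2+(x+C\rho)\rho^3.
\end{aligned}$$
The first line gives $x\le C(\rho+y)$. The second then gives $y^4\le C(y^2\rho^2+y\rho^3+\rho^4)$. Hence $y\le C\rho$, and so $x\le C\rho$. ∎

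### 2.3 Conclusion

**Step 1: uniform bounds.** Consider $u=u^n$. Since $p\ge2$, (6) gives
$$\sum_{[s,t]\in\pi}\|\mu_{st}\|_{-2}^{p/2}\le\Big(\int_0^T\|F(u_r)\|_{-2}\,dr\Big)^{p/2}\le C.$$
By Lemma 4, it follows that $[\rho]_p\le C+[E]_{p/3,-3}^{1/3}\le C(1+N^{1/3})$. Lemma 5 now gives
$$N\le C\big([\rho]_p+[\rho]_p^2\big)\le C(1+N^{2/3}).$$
As $N$ is finite by the definition of a solution, $N\le C$. Together with Lemma 4, this gives, uniformly in $n$,
$$[u^n]_{p,-1}+[R^n]_{p/2,-2}+[E^n]_{p/3,-3}\le C,\qquad \|E^n_{st}\|_{-3}\le C|t-s|^\alpha. \tag{7}$$

**Step 2: compactness.** Since $u^n_{st}=\mu^n_{st}+\Xi^n_{st}+E^n_{st}$, the bounds (5)–(7) give $\|u^n_{st}\|_{-3}\le C|t-s|^\alpha$. The paths take values in a closed ball of $\mathcal H$. This ball is compact in $\mathcal H^{-1}$, so the $\mathcal H^{-1}$, $\mathcal H^{-3}$ and weak topologies coincide on it.

By Arzelà–Ascoli, a subsequence converges to some $u$ in $C_T\mathcal H^{-1}\cap C_T\mathcal H_w$. Fatou's lemma gives $u\in L^2_T\mathcal H^1$. The inequality $\|v\|_0^2\le\|v\|_1\|v\|_{-1}$ then gives convergence in $L^2_T\mathcal H$.

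**Step 3: the limit.** Define $R$ and $E$ from $u$ and $\mathbf Z$. By (5) and (6), $R^n_{st}\to R_{st}$ in $\mathcal H^{-2}$ and $E^n_{st}\to E_{st}$ in $\mathcal H^{-3}$, uniformly in $(s,t)$. Passing to the limit on each fixed partition shows that (7) holds for $u,R,E$.

For a partition $\pi$ of $[s,t]$, we therefore have
$$\Big\|u_{st}-\mu_{st}-\sum_{[a,b]\in\pi}\Xi_{ab}\Big\|_{-3}\le\sum_{[a,b]\in\pi}\|E_{ab}\|_{-3}\le(C|\pi|^\alpha)^{1-p/3}[E]_{p/3,-3}^{p/3}.$$
This tends to zero with $|\pi|$ because $p<3$. So $u$ is a solution driven by $\mathbf Z$.

Finally, $[g]_{r',m}^{r'}\le[g]_{r,m}^r\sup_{s,t}\|g_{st}\|_m^{r'-r}$ whenever $r'>r$. Applying this to $u^n-u$ and to $R^n-R$ completes the proof of (4). ∎

## 3. Proof of Proposition 3

We use two textbook results.

- **Hypercontractivity** [J, Theorem 5.10]. If $\xi$ lies in the sum of the Wiener chaoses of order at most $k$, then $\|\xi\|_{L^q}\le C_{k,q}\|\xi\|_{L^2}$ for all $q<\infty$.

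- **Kolmogorov's criterion** [FH, Theorems 3.1 and 3.3]. Let the random pairs $(X,\mathbb X)$ and $(Y,\mathbb Y)$ satisfy Chen's relation. Let $\gamma>\alpha$ and $0<\eta\le1$. Suppose that, for all $q<\infty$,
$$\begin{aligned}
\|Y_{st}\|_{L^q}+\eta^{-1}\|X_{st}-Y_{st}\|_{L^q}&\le C_q|t-s|^\gamma,\\
\|\mathbb Y_{st}\|_{L^q}+\eta^{-1}\|\mathbb X_{st}-\mathbb Y_{st}\|_{L^q}&\le C_q|t-s|^{2\gamma}.
\end{aligned}\tag{8}$$
Then both pairs have versions that are rough paths, and $\|d_\alpha(\mathbf X,\mathbf Y)\|_{L^q}\le C_q'\eta$ with $C_q'$ independent of $\eta$. The proof is dyadic chaining and does not depend on the dimension of $V$.

### 3.1 The driver is an average of time shifts

The closure of the range of $Q$ has an orthonormal basis $(e_i)$ with $Me_i=c_ie_i$ and $Qe_i=\lambda_ie_i$. Put $b_i=\sqrt{\lambda_i}/c_i$. Then $\inf c_i>0$, $\sum b_i^2<\infty$, and $B=\sum b_i\beta^ie_i$ for independent standard fractional Brownian motions $\beta^i$.

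Integration by parts gives the coordinates of the stationary solution as
$$w^{\epsilon,i}_t=\epsilon^{-H}\sqrt{\lambda_i}\int_{-\infty}^te^{-c_i(t-r)/\epsilon}\,d\beta^i_r=\epsilon^{-H}\sqrt{\lambda_i}\,(\beta^i_t-\bar\beta^i_t),$$
where
$$\bar\beta^i_t=\int_0^\infty e^{-\tau}\beta^i_{t-\epsilon\tau/c_i}\,d\tau. \tag{9}$$
Since $\frac d{dt}\bar\beta^i=(c_i/\epsilon)(\beta^i-\bar\beta^i)$, we obtain $X^\epsilon_{st}=\sum_ib_i\bar\beta^i_{st}e_i$.

### 3.2 The second inequality

Fix $i\ne j$. Define $I$ linearly on step functions on $\mathbb R^2$ by
$$I(\mathbf 1_{(s,t]\times(s',t']})=\beta^i_{st}\beta^j_{s't'},$$
and write $I(D)=I(\mathbf 1_D)$. Call a finite union $D$ of such rectangles an *$\ell$-set* if it lies in an axis-parallel square of side $\ell$ and all its horizontal and vertical sections are intervals, possibly empty. Writing $|D|$ for area and shifting one coordinate at a time, we see that
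$$|D\,\triangle\,(D-z)|\le2\ell(|z_1|+|z_2|),\qquad z\in\mathbb R^2. \tag{10}$$

**Lemma 6.** *If $1/4<H\le1/2$, then any two $\ell$-sets satisfy*
$$\|I(D)-I(D')\|_{L^2(\Omega)}\le C_H\,\ell^{1-2H}\,|D\,\triangle\,D'|^{2H-1/2}.$$

The proof uses the classical description of the fractional Brownian covariance as a Sobolev inner product (see [PT, BJ]). It then follows the usual bound of a fractional perimeter by area and perimeter.

*Proof.* Put $f=\mathbf 1_D-\mathbf 1_{D'}$. If $H=1/2$, then $\mathbb E\,I(f)^2=\|f\|_{L^2}^2$, which is the claim.

Let $H<1/2$, and write $\delta_xg=g(\cdot+x)-g$. For step functions $g,h$ on $\mathbb R$,
$$\mathbb E\Big[\int g\,d\beta^i\int h\,d\beta^i\Big]=k_H\int_{\mathbb R}\langle\delta_xg,\delta_xh\rangle_{L^2}\,|x|^{2H-2}dx,\qquad k_H=\tfrac12H(1-2H).$$
Indeed, by polarisation it suffices to check $g=h=\mathbf 1_{(s,t]}$. In that case $\|\delta_xg\|_{L^2}^2=2\min(|x|,t-s)$, and both sides equal $(t-s)^{2H}$.

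Let $\delta^1,\delta^2$ act in the two coordinates of $\mathbb R^2$. By independence and bilinearity,
$$\mathbb E\,I(f)^2=k_H^2\iint\|\delta^1_x\delta^2_yf\|_{L^2}^2\,|xy|^{2H-2}\,dx\,dy.$$
The two differences commute and have operator norm at most $2$. Hence
$$\|\delta^1_x\delta^2_yf\|_{L^2}^2\le4\|\delta^1_xf\|_{L^2}\|\delta^2_yf\|_{L^2}.$$
Define $r$ by $\|f\|_{L^2}^2=|D\triangle D'|=\ell r$. Together with (10), this gives $\|\delta^k_xf\|_{L^2}^2\le8\ell\min(|x|,r)$ for $k=1,2$. Therefore
$$\mathbb E\,I(f)^2\le C\ell\Big(\int_{\mathbb R}\min(|x|,r)^{1/2}|x|^{2H-2}dx\Big)^2=C'\ell\,r^{4H-1}.$$
The integral converges because $1/4<H<1/2$. ∎

### 3.3 Conclusion

Fix $0<\kappa<H-\alpha$ and $s<t$, and put $\ell=t-s$. The constants below do not depend on $i,j,s,t,\epsilon$.

**First level.** For $z\ge0$, the triangle inequality gives
$$\|\beta^i_{s-z,t-z}-\beta^i_{st}\|_{L^2}\le2\min(z,\ell)^H\le2z^\kappa\ell^{H-\kappa}.$$
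Averaging as in (9) and using hypercontractivity, we get
$$\|\beta^i_{st}\|_{L^q}\le C_q\ell^H,\qquad\|\bar\beta^i_{st}-\beta^i_{st}\|_{L^q}\le C_q\epsilon^\kappa\ell^{H-\kappa}. \tag{11}$$

**Second level, $H\le1/2$.** Let $S^{ij}$ denote the entries of the canonical lift of $(\beta^i)$, and put $\bar S^{ij}_{st}=\int_s^t\bar\beta^i_{sr}\,d\bar\beta^j_r$. We show that $S^{ij}$ exists and that
$$\|S^{ij}_{st}\|_{L^q}\le C_q\ell^{2H},\qquad\|\bar S^{ij}_{st}-S^{ij}_{st}\|_{L^q}\le C_q\epsilon^\kappa\ell^{2H-\kappa}. \tag{12}$$
By hypercontractivity we may take $q=2$. For $i=j$, the two variables are $\frac12(\beta^i_{st})^2$ and $\frac12(\bar\beta^i_{st})^2$, so (12) follows from (11).

Let $i\ne j$. For a partition $\pi$ of $[s,t]$,
$$\sum_{[a,b]\in\pi}\beta^i_{sa}\beta^j_{ab}=I(D_\pi),\qquad D_\pi=\bigcup_{[a,b]\in\pi}(s,a]\times(a,b].$$
The staircase $D_\pi$ is an $\ell$-set. It fills the triangle $\{s<x<y\le t\}$ up to an area of at most $\ell|\pi|/2$. By Lemma 6, the sums are Cauchy in $L^2$ as $|\pi|\to0$, so $S^{ij}_{st}$ exists. Taking $D'=\varnothing$ in the lemma gives the first bound in (12).

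By (9), the corresponding sum for $\bar\beta$ is an average over translates of the same staircase:
$$\sum_{[a,b]\in\pi}\bar\beta^i_{sa}\bar\beta^j_{ab}=\int_0^\infty\!\!\int_0^\infty e^{-\tau-\tau'}I(D_\pi-z)\,d\tau\,d\tau',\qquad z=\epsilon\Big(\frac\tau{c_i},\frac{\tau'}{c_j}\Big).$$
We have $|D_\pi\triangle(D_\pi-z)|\le4\ell\min(|z|,\ell)$, by (10) and $|D_\pi|\le\ell^2$. Also $\kappa<H-\frac13<2H-\frac12$. So Lemma 6 gives
$$\|I(D_\pi-z)-I(D_\pi)\|_{L^2}\le C\ell^{1/2}\min(|z|,\ell)^{2H-1/2}\le C|z|^\kappa\ell^{2H-\kappa}.$$
Integrate in $\tau,\tau'$ by Minkowski's inequality, and let $|\pi|\to0$. The sums for $\bar\beta$ converge pathwise to $\bar S^{ij}_{st}$, because $\bar\beta$ is $C^1$. Fatou's lemma gives the second bound in (12).

**Summation.** For $q\ge2$, Minkowski's inequality gives
$$\Big\|\Big(\sum_k\xi_k^2\Big)^{1/2}\Big\|_{L^q}^2\le\sum_k\|\xi_k\|_{L^q}^2.$$
Since $\sum b_i^2<\infty$, the series $\mathbb B_{st}=\sum_{i,j} b_ib_jS^{ij}_{st}\,e_i\otimes e_j$ converges. For the same reason, (11) and (12) give (8) with
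$$\mathbf X=\mathbf X^\epsilon,\qquad\mathbf Y=\mathbf B,\qquad\eta=\epsilon^\kappa,\qquad\gamma=H-\kappa>\alpha.$$
In particular, $\mathbf B$ inherits Chen's relation and $\operatorname{Sym}\mathbb B_{st}=\frac12B_{st}\otimes B_{st}$ from $\mathbf X^\epsilon$. Kolmogorov's criterion proves the proposition for $H\le1/2$.

**The case $H>1/2$.** Take $\kappa<H-1/2$ and $\theta\in(1/2,H-\kappa)$. Summing (11) and applying the classical Kolmogorov criterion gives $\|X^\epsilon-B\|_{\theta\text{-Höl}}=O(\epsilon^\kappa)$ and $\|B\|_{\theta\text{-Höl}}=O(1)$ in every $L^q$. The second levels are now Young integrals. They converge at the same rate by Young's bilinear bound [Y],
$$\Big|\int_s^tY_{sr}\otimes dY'_r\Big|\le C\|Y\|_{\theta\text{-Höl}}\|Y'\|_{\theta\text{-Höl}}\,|t-s|^{2\theta}.$$
This completes the proofs of Proposition 3 and Theorem 1. ∎

## 4. Complements

**Hermite noise.** Apart from the formula for $w^\epsilon$, Section 3 used only three properties of the $\beta^i$:

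- they are independent and continuous, with $\beta^i_0=0$;
- $\mathbb E(\beta^i_{st})^2=|t-s|^{2H}$;
- they lie in a Wiener chaos of fixed order.

Generalised Hermite processes with self-similarity index $H$ have these properties, and their stationary Ornstein–Uhlenbeck processes are given by the same formula. So Proposition 3 and Theorem 1 hold for them. This proves the first conjecture in [LS, §6], with $H$ read as the self-similarity index of the noise.

**Equivalence of the two notions of solution** [LS, Theorem C]. A path $u\in L^2_T\mathcal H^1\cap C_T\mathcal H_w$ is an *unbounded rough driver solution* if $[E]_{p/3,-3}$ is finite on each of finitely many intervals covering $[0,T]$. By Lemma 4, every rough path solution is one.

Conversely, $E$ is bounded, and only boundedly many intervals of any partition fail to lie in a member of the cover. Hence $[E]_{p/3,-3}<\infty$ on $[0,T]$, and Lemma 5 gives $N<\infty$. Equation (1) follows as in Step 3, since $E$ is uniformly continuous and vanishes on the diagonal.

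**Better exponents when $H>1/2$.** In this case (4) holds for every $p'>1/H$ once $R$ is replaced by $R-\mu$. The drift is subtracted because a nonzero $\mu$ has infinite $r$-variation for $r<1$.

To prove this, fix $\theta\in(1/2,H)$. By Section 3, we may choose the sequence so that almost surely the $X^{\epsilon_n}$ are bounded in $C^\theta$ for every such $\theta$. For $u=u^n$, Young's bound in variation norms gives
$$[R-\mu]_{1/(2\theta),-2}\le C[u]_{1/\theta,-1}<\infty.$$
The first inner product in Lemma 5 gives
$$\|u_{st}\|_{-1}\le C\big(|t-s|^\theta+\|\mu_{st}\|_{-1}+\|R_{st}-\mu_{st}\|_{-2}^{1/2}\big).$$
Hence $[u]_{1/\theta,-1}\le C(1+[u]_{1/\theta,-1}^{1/2})$, so both variation norms are bounded uniformly in $n$. Now interpolate as in Step 3.

**Measurability.** If the $u^\epsilon$ are random variables, the limit can be chosen to be one. Fix a dense sequence in $C_T\mathcal H^{-1}$. At stage $k$, take the first ball of radius $2^{-k}$ centred at a point of this sequence that contains infinitely many of the remaining $u^n$. Such a ball exists by Step 2. Discard the terms outside it, and select the first remaining term not yet selected. These choices are measurable and produce a Cauchy subsequence, to which Steps 2 and 3 apply.
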